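\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pres}[2]{\langle #1 \mid #2\rangle}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\cyc}[1]{\lVert #1\rVert}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{Stretch factors and subgroups of one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the free product of two torsion-free one-relator groups need not embed in any one-relator group. Indeed, we give an explicit infinite family of torsion-free hyperbolic one-relator groups no two of which lie in a common one-relator group; the obstruction is a multiplicative relation between stretch factors of free group endomorphisms. We also exhibit a knot whose group is not a subgroup of any one-relator group.
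\end{abstract}

\section{Introduction}

One of the first things to ask about a class of groups is which groups occur as subgroups of its members. For free groups the answer is the Nielsen--Schreier theorem, and for finitely presented groups it is Higman's embedding theorem. For one-relator groups no such description is available; the survey \cite{LN25} gives an account of what is known.

There are many necessary conditions. A subgroup of a torsion-free one-relator group has cohomological dimension at most two \cite{Lyn50}, does not contain $\Q$ \cite{New68}, is locally indicable \cite{Bro84,How82}, has vanishing second $\ell^2$-Betti number \cite{DL07} and is coherent \cite{JL25}. In the other direction, Gray \cite{Gra20} embedded every right-angled Artin group on a finite forest in a one-relator group, and no other finitely generated right-angled Artin group embeds (see \cite{NB26}).

Lately the geometry of one-relator groups has become much clearer, through Linton's study of exceptional intersections \cite{Lin22}, the proof of Gersten's conjecture \cite{OAI26}, and the relative hyperbolicity theorem of Kharlampovich and Miasnikov \cite{KM26}. These results locate certain subgroups within a given one-relator group. Our concern is instead with groups that embed in no one-relator group at all.

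Each of the necessary conditions above passes to free products. Moreover, if $G$ is a one-relator group then so is $G*\Z$, and it contains $G*G$. This leads to a basic question: \emph{are any two torsion-free one-relator groups contained in a single one-relator group?} Equivalently, does their free product embed in one? (Torsion has to be excluded because of $\Z/2*\Z^2$.) As far as we know the question has been open. We answer it in the negative.

\begin{introthm}\label{thm_A}
For $m\geqslant 2$, the group
\[H_m=\pres{a,s}{s^2as^{-2}=a\,s\,a^m s^{-1}a}\]
is torsion-free and hyperbolic. If $m\neq n$, then no one-relator group contains both $H_m$ and $H_n$. Thus $H_m*H_n$ embeds in a one-relator group if and only if $m=n$.
\end{introthm}

In particular a torsion-free hyperbolic group with a staggered presentation, such as $H_2*H_3$, need not be a subgroup of a one-relator group.

Theorem \ref{thm_A} is an instance of a general restriction on mapping tori. Let $F$ be a non-abelian free group of finite rank, and write $\cyc{f}$ for the cyclically reduced length of $f\in F$. For a prime $p$, we call an injective, non-surjective endomorphism $\psi$ of $F$ a \emph{$p$-root endomorphism} if it comes with an element $z\in F$ such that
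\[F=\gen{\psi(F),z}\qquad\text{and}\qquad z^p\in\psi(F).\]
Its \emph{stretch factor} and its \emph{mapping torus} are
\[\lambda(\psi)=\limsup_{j\to\infty}\cyc{\psi^j(z)}^{1/j},\qquad H_\psi=\pres{F,s}{sfs^{-1}=\psi(f),\ f\in F}.\]

\begin{introthm}\label{thm_B}
Let $\psi$ and $\psi'$ be $p$-root endomorphisms, of possibly different free groups. Suppose that $H_\psi$ and $H_{\psi'}$ have first Betti number $1$ and do not split over a trivial or infinite cyclic subgroup. If some torsion-free one-relator group contains both, then
\[\lambda(\psi)^{k'}=\lambda(\psi')^{k}\]
for some positive integers $k$ and $k'$.
\end{introthm}

Knot groups also satisfy all the necessary conditions listed above, and those of tunnel number one are themselves one-relator groups. Part of our argument applies to them too.

\begin{introthm}\label{thm_C}
There is a knot in $S^3$ whose group is not a subgroup of any one-relator group.
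\end{introthm}

To prove Theorem \ref{thm_B} we first use $\ell^2$-homology to show that the two mapping tori are split at the same step of the Magnus hierarchy. Each then fixes an end of the same Bass--Serre tree, and carrying $z$ towards that end produces a sequence of conjugacy classes in the edge group. Because there is only one relator, the two sequences turn out to agree up to taking powers. The argument needs $F$ to be non-abelian and $\psi$ to be non-surjective. It does not decide whether $\mathrm{BS}(1,2)*\mathrm{BS}(1,3)$, or every finitely generated free-by-cyclic group, embeds in a one-relator group.

The paper is organised as follows. Section \ref{sec_Prelim} fixes notation and states the results that we quote. Section \ref{sec_Kernel} contains the $\ell^2$-homological part of the argument. In Section \ref{sec_Free} we describe roots and conjugacy for a subgroup of a free group that is generated by a free factor and one further element, and in Section \ref{sec_Traj} we apply this to the sequences just mentioned. The three theorems are proved in Section \ref{sec_Proofs}.

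\section{Preliminaries}\label{sec_Prelim}

The trivial group counts as cyclic. Groups act on trees without inversions, and a subgroup is \emph{elliptic} if it fixes a vertex. We only embed finitely generated groups, so we may and do take all one-relator groups to be finitely generated.

\subsection{Magnus splittings}

A \emph{Magnus subgroup} of a one-relator group with cyclically reduced relator is a subgroup generated by a set of generators which omits a letter of the relator. By the Freiheitssatz it is free on that set.

Let $G=\pres{t,X}{r}$, where $r\neq1$ is cyclically reduced, is not a proper power, and has exponent sum zero in $t$. Let $\phi\colon G\to\Z$ be the exponent sum of $t$, and let $K=\ker\phi$. Put $x_i=t^ixt^{-i}$ for $x\in X$, and let $r_i$ be $t^irt^{-i}$ rewritten in these letters. The words $r_i$ are cyclically reduced, and
\[K=\pres{x_i\ (x\in X,\ i\in\Z)}{r_i\ (i\in\Z)}.\]
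Let $\mu_x$ and $\nu_x$ be the least and greatest subscripts with which $x$ occurs in $r_0$; if $x$ does not occur, let both be $0$. The group
\[G_0=\pres{x_i\ (\mu_x\leqslant i\leqslant\nu_x)}{r_0}\]
has Magnus subgroups
\[A=\gen{x_i : \mu_x\leqslant i<\nu_x},\qquad B=\gen{x_i : \mu_x< i\leqslant\nu_x},\]
and $G$ is the HNN extension of $G_0$ with $tAt^{-1}=B$. We call this a \emph{Magnus splitting}, and keep the notation throughout. Its Bass--Serre tree $T$ has the cosets $gG_0$ as vertices. The edge $\varepsilon$ joining $t^{-1}G_0$ to $G_0$ has stabiliser $A$.

\begin{lem}\label{lem_Hierarchy}
Suppose that a torsion-free one-relator group contains a non-empty finite family of non-free groups. Then some group $G$ with a Magnus splitting contains copies of all of them, at least one of which is not elliptic in $T$.
\end{lem}
\begin{proof}
Choose a torsion-free one-relator group containing copies of the given groups, with relator as short as possible. It is not free, so the relator involves at least two generators. By the Magnus--Moldavanskii construction \cite[Section IV.5]{LS77}, it embeds in a group $G$ with a Magnus splitting in which $r_0$ is strictly shorter than this relator. If all the copies were elliptic, then each would be conjugate into $G_0$, contrary to our choice.
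\end{proof}

We rely on two theorems about intersections of Magnus subgroups. The case $M=N$ of part (2) below is due to Bagherzadeh \cite{Bag76}.

\begin{theorem}[Collins \cite{Col04,Col08}]\label{thm_Collins}
Let $M=\gen{Y}$ and $N=\gen{Z}$ be Magnus subgroups of a one-relator group, and let $C=\gen{Y\cap Z}$.
\begin{enumerate}[(1)]
\item Either $M\cap N=C$, or $M\cap N=C*\gen{u}$ for some $u\neq 1$.
\item If $M\cap gNg^{-1}$ is not cyclic, then $g\in MN$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Howie {\cite[Theorem C]{How05}}; see {\cite[Theorem 3.11]{Lin22}}]\label{thm_Howie}
In the notation of Theorem \ref{thm_Collins}, suppose that $Y\cup Z$ is the whole generating set and that $M\cap N\neq C$. Then there are words $\alpha\in M\smallsetminus C$ and $\beta\in N\smallsetminus C$, a group $Q=\pres{y_1,y_2}{R(y_1,y_2)}$ and non-zero integers $i,j$ such that one of the following holds.
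\begin{enumerate}[(1)]
\item The relator is freely conjugate to $R(\alpha,\beta)$, and $y_1^i=y_2^j$ in $Q$.
\item The relator is freely conjugate to $R(\alpha\beta,c)$ for some $c\in C\smallsetminus\{1\}$, and $y_1y_2^iy_1^{-1}=y_2^j$ in $Q$.
\end{enumerate}
\end{theorem}

A Magnus splitting is \emph{exceptional} if $A\cap B$ is strictly larger than the subgroup generated by the common generators of $A$ and $B$.

The next result describes the groups $Q$ of Theorem \ref{thm_Howie}.

\begin{theorem}[Kropholler {\cite[Theorem C]{Kro90}}]\label{thm_Kropholler}
Let $Q$ be a finitely generated group of cohomological dimension $2$, with an infinite cyclic subgroup commensurable with all its conjugates. Then $Q$ acts on a tree with infinite cyclic vertex and edge stabilisers.
\end{theorem}

Torsion is disposed of by the following.

\begin{theorem}[Pride \cite{Pri77}]\label{thm_Pride}
A torsion-free two-generator subgroup of a one-relator group with torsion is free.
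\end{theorem}

\subsection{Free groups}

The \emph{root} of a non-trivial element $\gamma$ of a free group is the unique element $\xi$ which is not a proper power and of which $\gamma$ is a positive power. A subgroup is \emph{root-closed} if it contains the roots of its non-trivial elements. If a finitely generated free group acts freely on a tree, then translation length and cyclically reduced length agree up to bounded factors. In particular this compares cyclically reduced lengths in a free group and in a finitely generated subgroup.

\begin{theorem}[Baumslag--Steinberg \cite{BS64,Bau65}]\label{thm_BS}
Let $\omega$ be an element of the free group of rank $n$ which is neither primitive nor a proper power. If elements of a free group satisfy $\omega(g_1,\ldots,g_n)=g^l$ with $l\geqslant2$, then $\gen{g_1,\ldots,g_n,g}$ has rank less than $n$.
\end{theorem}

\begin{theorem}[Takahasi \cite{Tak51}]\label{thm_Takahasi}
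In a free group, an ascending chain of subgroups of bounded finite rank is eventually constant.
\end{theorem}

An endomorphism of a free group is an \emph{immersion} if the images of the generators and of their inverses are non-trivial and begin with distinct letters.

\begin{theorem}[Kapovich \cite{Kap00}]\label{thm_Kapovich}
Let $\psi$ be an immersion of a free group of finite rank. If $\psi^d(f)$ is not conjugate to $f^b$ for any $f\neq1$ and $b,d\geqslant1$, then $H_\psi$ is hyperbolic.
\end{theorem}

\subsection{\texorpdfstring{$\ell^2$}{l2}-Betti numbers}

We follow L\"uck \cite{Luc02}: $b_1^{(2)}(H)$ is the dimension of $H_1(H;\cN(H))$ over the group von Neumann algebra $\cN(H)$. This dimension does not increase on passing to submodules, and for $L\leqslant H$ the module $H_1(L;\cN(H))$ has dimension $b_1^{(2)}(L)$ \cite[Theorems 6.7 and 6.29]{Luc02}. A free group has $b_1^{(2)}=0$ only if it is cyclic. On the other hand $b_1^{(2)}$ vanishes for the groups $H_\psi$ \cite[Theorem 1.39]{Luc02} and for knot groups \cite{LL95}.

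\begin{theorem}[Linnell \cite{Lin92}]\label{thm_Linnell}
If $K$ is a right-orderable group, then multiplication by a non-zero element of $\Z K$, on either side, is injective on $\ell^2(K)$.
\end{theorem}

This applies to subgroups of torsion-free one-relator groups, since locally indicable groups are right-orderable \cite{BH72}.

\section{\texorpdfstring{$\ell^2$}{l2}-homology and the kernel of a splitting}\label{sec_Kernel}

\begin{defn}
A finitely generated non-cyclic group $H$ is \emph{admissible} if $b_1^{(2)}(H)=0$ and every action of $H$ on a tree with cyclic edge stabilisers fixes a vertex.
\end{defn}

Admissible groups are not free. The mapping tori in Theorem \ref{thm_B} are admissible.

Fix a Magnus splitting. In the following lemma we prove that a Fox Jacobian is injective by looking at its extreme terms. This device was used by Dicks and Linnell \cite{DL07} for one-relator groups, and by Kielak, Kropholler and Wilkes \cite[Section 3]{KKW22} for groups with several relators. Related homological bounds on intersections with edge groups appear in \cite[Part II]{KM26}.

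\begin{lem}\label{lem_L2}
If $H\leqslant K$ and $b_1^{(2)}(H)=0$, then $H\cap gAg^{-1}$ is cyclic for every $g\in G$.
\end{lem}
\begin{proof}
Since $K$ is normal we may assume that $g=1$. Let $V=\cN(H)\otimes_{\Z H}\Z K$. As a right $\Z K$-module, $V$ embeds in $\ell^2(K)$. Let $W$ be the presentation complex of $K$, and let $W_A\subseteq W$ be the rose on the generators of $A$.

We claim that $H_2(W,W_A;V)=0$. Note first that if $x_j$ occurs in $r_i$, then the Fox derivative $\partial r_i/\partial x_j$ is non-zero in $\Z K$. Indeed, no proper non-empty subword of $r_i$ is trivial \cite{Wei72}, so distinct occurrences of $x_j^{\pm1}$ contribute distinct group elements.

Now let $\theta=\sum\theta_i[r_i]$ be a non-zero $2$-chain with coefficients in $V$, and let $i\leqslant j$ be the least and greatest indices with non-zero coefficient. Choose $x\in X$ occurring in $r$. Among the relators in the support of $\theta$, the letter $x_{\mu_x+i}$ occurs only in $r_i$, and $x_{\nu_x+j}$ occurs only in $r_j$. The coefficients of these two edges in $\partial\theta$ are therefore
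\[\theta_i\,\frac{\partial r_i}{\partial x_{\mu_x+i}}\qquad\text{and}\qquad\theta_j\,\frac{\partial r_j}{\partial x_{\nu_x+j}},\]
and both are non-zero by Theorem \ref{thm_Linnell}. The first edge lies in $W_A$ only if $i\geqslant0$, and the second only if $j<0$. So $\partial\theta$ is not supported in $W_A$, which proves the claim.

It follows that $H_1(A;V)$ embeds in $H_1(K;V)$, which is $H_1(H;\cN(H))$ by Shapiro's lemma and so has dimension zero. As an $\cN(H)$--$\Z A$-bimodule, $V$ has the direct summand $\cN(H)\otimes_{\Z[H\cap A]}\Z A$. Hence $H_1(H\cap A;\cN(H))$ has dimension zero as well, and the free group $H\cap A$ is cyclic.
\end{proof}

\begin{cor}\label{cor_Elliptic}
Every admissible subgroup of $K$ is elliptic in $T$. \qed
\end{cor}

For exceptional splittings more is true. Linton \cite{Lin22} showed that in this case every non-free two-generator subgroup of $G_0$ is conjugate into a generalised Baumslag--Solitar subgroup. We need a version without a bound on the number of generators.

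\begin{prop}\label{prop_NoAdmissible}
If the Magnus splitting is exceptional, then $K$ has no admissible subgroup.
\end{prop}
\begin{proof}
Let $H\leqslant K$ be admissible. By Corollary \ref{cor_Elliptic} we may assume that $H\leqslant G_0$. Let $C$ be generated by the common generators of $A$ and $B$. Every letter of $r_0$ is a generator of $A$ or of $B$, since otherwise the Freiheitssatz would give $A\cap B=C$. The remaining generators of $G_0$ thus generate a free factor $F_0$, and Theorem \ref{thm_Howie} applies to the complementary factor.

Let $D=(C*F(d_1,d_2))/\ncl{\rho}$, where $\rho=R(d_1,d_2)$ in case (1) of that theorem and $\rho=R(d_1d_2,c)$ in case (2). The map $D\to G_0$ given by $d_1\mapsto\alpha$ and $d_2\mapsto\beta$ embeds $C*\gen{d_1}$ in $A$ and $C*\gen{d_2}$ in $B$, because $C$ is a free factor of both groups and $\alpha,\beta\notin C$. Comparing presentations, we find
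\[G_0=\big(A*_{C*\gen{d_1}}D*_{C*\gen{d_2}}B\big)*F_0 .\]
By Lemma \ref{lem_L2}, $H$ acts on the corresponding tree with cyclic edge stabilisers, so it fixes a vertex. As $A$, $B$ and $F_0$ are free, $H$ embeds in $D$.

The element $y_2$ has infinite order in $Q$, since its image $\beta$ or $c$ in $G_0$ does. In the two cases we have, respectively,
\[D\cong C*Q\qquad\text{and}\qquad D\cong(C*_{c=y_2}Q)*\Z .\]
These splittings have cyclic edge groups, so $H$ embeds in $Q$. In particular $Q$ is not free. The word $R$ is not a proper power, because $r_0$ is not, so $Q$ has cohomological dimension $2$. Both generators of $Q$ commensurate $\gen{y_2}$. By Theorem \ref{thm_Kropholler}, $H$ acts on a tree with cyclic vertex and edge stabilisers. It fixes a vertex and is therefore cyclic, a contradiction.
\end{proof}

\section{Adjoining an element to a free factor}\label{sec_Free}

In this section $A$ is any free group with a finite basis, $C$ is generated by part of the basis, and $P=\gen{C,u}$ with $u\notin C$. Letters not in $C$ are called \emph{marked}. Multiplying by elements of $C$, we arrange that $u$ begins and ends with marked letters. Write
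\[u=wvw^{-1}\]
without cancellation, where $v$ is cyclically reduced and $w$ may be empty.

Form a labelled graph $\Gamma$ from three parts: the \emph{rose} on the generators of $C$ at a vertex $o$, a path labelled $w$ starting at $o$, and a \emph{cycle} labelled $v$ at the end of that path. This graph is folded in the sense of Stallings \cite{Sta83}. Hence $P=C*\gen{u}$, and the non-trivial conjugacy classes of $P$ correspond to the cyclically reduced closed paths in $\Gamma$, up to rotation. The label of such a path represents the corresponding conjugacy class of $A$.

\subsection{Words with two readings}

A \emph{reading} of a non-trivial cyclically reduced word $\gamma$ is a bi-infinite path in $\Gamma$ labelled by $\cdots\gamma\gamma\gamma\cdots$, parametrised by position in this word. Since $\Gamma$ is finite and folded, readings are periodic, and two distinct readings are never at the same vertex at the same time. The proof of the next lemma extends overlap arguments of Linton \cite[Lemmas 2.1 and 2.2]{Lin22}.

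\begin{lem}\label{lem_Readings}
Given two distinct readings of $\gamma$, one of the following holds.
\begin{enumerate}[(a)]
\item We have $w\neq1$, one reading stays in the cycle, and the other stays in the cycle or in the rose.
\item We have $v\notin C$, and there are $j\neq0$ and $c\in C$ with $|w^{-1}cw|<|v^j|$ such that both readings run repeatedly along the closed path at $o$ representing $u^jc$.
\end{enumerate}
\end{lem}
\begin{proof}
A reading which never visits $o$ stays in the cycle, and this requires $w\neq1$. A reading which visits $o$ either stays in the rose or alternates between \emph{gaps} and \emph{blocks}. Here a gap is a maximal interval spent in the rose, possibly a single point. A block is the interval between consecutive gaps; its label is $wv^jw^{-1}$ with $j\neq0$, and $j=\pm1$ if $w=1$. Blocks begin and end with marked letters. We observe the following.
\begin{itemize}
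\item[$(*)$] If $w\neq1$, then the label of a block is not a subword of any power of $v$.
\end{itemize}
Indeed, let $\ell$ be the last letter of $w$. If $\ell v^j\ell^{-1}$ had period $|v|$, then $v^j$ would begin with $\ell^{-1}$ and end with $\ell$, whereas it is cyclically reduced.

Suppose that one of the two readings has no blocks. Then neither has the other, by $(*)$ or for lack of marked letters. They cannot both stay in the rose, so (a) holds. From now on both readings have blocks. Each gap of one lies in the interior of a block of the other.

\smallskip
\emph{Step 1: if a gap labelled $c$ lies in a block $wv^jw^{-1}$ of the other reading, then the word $w^{-1}cw$ surrounding the gap lies within $v^j$.}
Two intervals labelled $w$ and $w^{-1}$ cannot share an edge, as their overlap would be a non-empty reduced word equal to its own inverse. The copy of $w^{-1}$ before the gap ends inside the block, so it lies to the right of the initial $w$ of the block. In the same way the copy of $w$ after the gap lies to the left of the final $w^{-1}$.

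\smallskip
\emph{Step 2: the blocks of the two readings interleave.}
No block lies in a block of the other reading. If $w=1$, this is because all blocks have the same length. If $w\neq1$, it follows from $(*)$ and Step 1, applied to the gaps at both ends of the inner block. Consequently each block contains exactly one gap of the other reading.

List the blocks of both readings in order as $\beta_k$, for $k\in\Z$, so that they come from the two readings alternately. Let $\beta_k$ represent $u^{j_k}$. Let $y_k$ be the label of the overlap of $\beta_{k-1}$ and $\beta_k$, and let $c_k$ be the label of the gap between $\beta_{k-1}$ and $\beta_{k+1}$. Each $y_k$ begins and ends with a marked letter. By Step 1 we have equalities of reduced words
\begin{equation}\label{eq_Blocks}
y_k=w\alpha_kw^{-1},\qquad v^{j_k}=\alpha_k\,w^{-1}c_kw\,\alpha_{k+1},
\end{equation}
in which the $\alpha_k$ are non-empty. In particular $v\notin C$ and $|w^{-1}c_kw|<|v^{j_k}|$.

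\smallskip
\emph{Step 3: $j_k$ and $c_k$ do not depend on $k$.}
The word $\alpha_k$ is a suffix of $v^{j_{k-1}}$ and a prefix of $v^{j_k}$. If these exponents had opposite signs, we would have $\alpha_k=\alpha_k^{-1}$. After inverting $u$ if necessary, we may thus assume that all $j_k$ are positive.

Next, $|\alpha_k|<|v|$. This is clear if $w=1$, since then $j_k=1$. If $w\neq1$ and $|\alpha_k|\geqslant|v|$, then $\alpha_k$ ends with $v$, so by periodicity the letter following $\alpha_k$ in $v^{j_k}$ is the first letter of $v$. By \eqref{eq_Blocks} it is also the first letter of $w^{-1}$, which is impossible because $wv$ is reduced.

Let $n(\cdot)$ count marked letters. From \eqref{eq_Blocks},
\begin{equation}\label{eq_Count}
n(\alpha_kw^{-1})+n(\alpha_{k+1}w^{-1})=j_k\,n(v).
\end{equation}
So $n(\alpha_kw^{-1})\equiv n(\alpha_{k+2}w^{-1})$ modulo $n(v)$. Both $\alpha_kw^{-1}$ and $\alpha_{k+2}w^{-1}$ are prefixes of $vvv\cdots$ ending in a marked letter, so their lengths are congruent modulo $|v|$. Since $\alpha_k$ and $\alpha_{k+2}$ are shorter than $v$, they are equal. Now \eqref{eq_Count} shows that $j_k$ is a constant $j$.

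Finally, $y_kc_ky_{k+1}$ and $y_{k+1}c_{k+1}y_k$ are the same reduced word, namely that of $u^j$. In each, consider the multiset of (possibly empty) words lying between consecutive marked letters. The contributions of $y_k$ and $y_{k+1}$ are the same on both sides, so $c_k=c_{k+1}$. Thus (b) holds.
\end{proof}

\subsection{Roots and conjugacy}

\begin{lem}\label{lem_Roots}
Suppose that $\omega\in P$ is a proper power in $A$ but not in $P$. Then $u$ has exponent sum $\pm1$ in $\omega\in C*\gen u$, and every other element with this property is conjugate in $P$ to $\omega^{\pm1}$.
\end{lem}
\begin{proof}
Write $\omega=\zeta^l$, where $\zeta$ is the root of $\omega$ in $A$, and let $P_1=\gen{P,\zeta}$. Let $n$ be the rank of $P$. As $C$ is a free factor of $A$, it is a proper free factor of $P_1$, so $P_1$ has rank at least $n$. By Theorem \ref{thm_BS}, $\omega$ is primitive in $P$. Hence $P*_{\omega=\zeta^l}\gen\zeta$ is free of rank $n$, and its surjection onto $P_1$ is an isomorphism. We conclude that
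\[P_1=P*_{\omega=\zeta^l}\gen\zeta\qquad\text{and}\qquad P_1=C*\Z .\]
If $j$ is the exponent sum in question, then $\Z\cong P_1/\ncl C=\pres{u,\zeta}{u^j=\zeta^l}$. This group maps onto $\Z/j*\Z/l$, so $j=\pm1$.

Let $\omega'=(\zeta')^{l'}$ be another such element, with root $\zeta'$. Suppose that $\omega'$ is not a proper power in $P_1$. Then the previous paragraph applies to $P_1$ and $\omega'$, and shows that $P_2=\gen{P_1,\zeta'}$ is equal both to $P_1*_{\omega'=(\zeta')^{l'}}\gen{\zeta'}$ and to $C*\Z$. By the first description $P_2/\ncl P\cong\Z/l*\Z/l'$, and by the second this quotient is cyclic. That is absurd.

So $\omega'$ is a power of some $\xi\in P_1\smallsetminus P$. In the Bass--Serre tree of the amalgam $P_1$, the element $\xi$ is elliptic and does not fix the vertex stabilised by $P$. Thus $\omega'$ fixes that vertex and another one, and so it fixes an edge at that vertex. This means that $\omega'$ is conjugate in $P$ to a power of $\omega$, necessarily $\omega^{\pm1}$.
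\end{proof}

We gather what will be used later in a single statement.

\begin{prop}\label{prop_Free}
The subgroup $P$ has the following properties.
\begin{enumerate}[(1)]
\item If $P$ is not root-closed, then there are an integer $l\geqslant2$ and a cyclically reduced word $\zeta$, with $|\zeta|<|v|$, such that every root $\xi\notin P$ of an element of $P$ is conjugate to $\zeta^{\pm1}$ and satisfies $\gen\xi\cap P=\gen{\xi^l}$.
\item If two elements of $P$ are conjugate in $A$ but not in $P$, then $v\in C$, both are conjugate in $A$ to a power of $v$, and one of them is conjugate in $P$ into $C$.
\item Let $\gamma\in P$ be not conjugate in $P$ into $C$, and let $\xi$ be its root. If $\xi\in P$, then $\cyc\xi\geqslant|v|$. If $v\in C$ and $\cyc\xi\leqslant|v|$, then $\gamma$ is conjugate in $A$ to a power of $v$.
\end{enumerate}
\end{prop}
\begin{proof}
If the root $\xi$ of $\gamma\in P$ is not in $P$, then the closed path of $\gamma$ gives a reading, and shifting time by $\cyc\xi$ gives a different one. When these two readings fall under case (a) of Lemma \ref{lem_Readings}, both stay in the cycle.

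(1) Let $\xi$ be such a root and let $\omega=\xi^l$ generate $\gen\xi\cap P$. Then $\omega$ is not a proper power in $P$. By Lemma \ref{lem_Roots}, neither $l$ nor the conjugacy class of $\xi^{\pm1}$ depends on the choice of $\xi$. Apply Lemma \ref{lem_Readings} to the two readings given by $\omega$. In case (a) the closed path of $\omega$ is the cycle, so $l\cyc\xi=|v|$. In case (b) the closed paths of $\omega$ and $u^jc$ are both shortest periods of the same reading, so they agree up to rotation. Lemma \ref{lem_Roots} gives $j=\pm1$, and then
\[l\cyc\xi=|v|+|w^{-1}cw|<2|v|.\]
In both cases $\cyc\xi<|v|$.

(2) The two elements give closed paths which have the same label and are not rotations of one another, and hence two distinct readings. Case (b) cannot occur. Nor can both paths lie in the cycle, since no non-trivial power of $v$ is conjugate to its inverse. So one lies in the cycle and the other in the rose.

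(3) If $\xi\in P$, then its closed path leaves the rose and so traverses the whole cycle. Thus $\cyc\xi\geqslant|v|$, with equality only if the path is the cycle. It remains to consider the case that $v\in C$ and $\xi\notin P$. Then the two readings given by $\gamma$ fall under case (a), so the closed path of $\gamma$ lies in the cycle.
\end{proof}

\section{Trajectories}\label{sec_Traj}

We return to a Magnus splitting. For a sign $\sigma=\pm1$, let
\[P_\sigma=A\cap t^\sigma At^{-\sigma}\]
be the common stabiliser of the edges $\varepsilon$ and $t^\sigma\varepsilon$. Then $P_+=A\cap B$ and $t^{-\sigma}P_\sigma t^\sigma=P_{-\sigma}$. Let $C_+$ be generated by the common generators of $A$ and $B$, and let $C_-=t^{-1}C_+t$. Each $C_\sigma$ is generated by part of the basis of $A$, and on $C_\sigma$ the map $\gamma\mapsto t^{-\sigma}\gamma t^\sigma$ subtracts $\sigma$ from all subscripts.

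If the splitting is not exceptional then $P_\sigma=C_\sigma$. If it is exceptional then $P_\sigma=C_\sigma*\gen{u_\sigma}$ by Theorem \ref{thm_Collins}, and Section \ref{sec_Free} applies. We write $v_\sigma$ for the word $v$ associated with $P_\sigma$, and likewise $\zeta_\sigma$ and $l_\sigma$ when $P_\sigma$ is not root-closed.

\subsection{Uniqueness of trajectories}

\begin{defn}
A \emph{$\sigma$-trajectory} is an infinite sequence $\gamma_0,\gamma_1,\ldots$ of non-trivial elements of $P_\sigma$ such that $\gamma_{i+1}$ is conjugate in $A$ to $t^{-\sigma}\gamma_it^\sigma$ for all $i$. It is \emph{$p$-rooted}, for a prime $p$, if $\gamma_0$ is conjugate in $A$ to an element $\gamma$ with $\gamma\notin P_{-\sigma}$ and $\gamma^p\in P_{-\sigma}$.
\end{defn}

Raising all terms of a trajectory to the same non-zero power gives another trajectory.

\begin{lem}\label{lem_Descent}
Let $(\gamma_i)$ be a $\sigma$-trajectory, with $\gamma_0$ conjugate in $A$ to $\xi^a$ for a cyclically reduced word $\xi$. Let $\xi_i$ be obtained from $\xi$ by subtracting $\sigma i$ from all subscripts. Then for some $i\geqslant0$ the element $\gamma_i$ is conjugate in $A$ to $\xi_i^a$ and is not conjugate in $P_\sigma$ into $C_\sigma$. In particular the splitting is exceptional.
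\end{lem}
\begin{proof}
Suppose that $\gamma_i$ is conjugate in $A$ to $\xi_i^a$ and is conjugate in $P_\sigma$ to a cyclically reduced word in $C_\sigma$. That word is a cyclic permutation of $\xi_i^a$. So $\xi_i\in C_\sigma$, and $\gamma_i$ is conjugate to $\xi_i^a$ in $P_\sigma$. Hence $\xi_{i+1}$ is a word in the generators of $A$, and $\gamma_{i+1}$ is conjugate in $A$ to $\xi_{i+1}^a$. This cannot continue indefinitely, because $A$ has finitely many generators.
\end{proof}

\begin{prop}\label{prop_Unique}
Let $(\gamma_i)$ and $(\gamma_i')$ be $\sigma$-trajectories. If $\gamma_0$ and $\gamma_0'$ are conjugate in $A$, then so are $\gamma_i$ and $\gamma_i'$ for every $i$.
\end{prop}
\begin{proof}
It is enough to show that $\gamma_0$ and $\gamma_0'$ are conjugate in $P_\sigma$, for then $\gamma_1$ and $\gamma_1'$ are conjugate in $A$ and we may use induction.

Suppose not. By Proposition \ref{prop_Free}(2) we have $v_\sigma\in C_\sigma$, and one of the two elements, say $\gamma_0$, is conjugate in $P_\sigma$ into $C_\sigma$. Moreover $\gamma_0$ is conjugate in $A$ to $\xi^a$, where $\xi$ is the root of $v_\sigma$. Take $i$ as in Lemma \ref{lem_Descent}; necessarily $i\geqslant1$. The root of $\gamma_i$ has cyclically reduced length $|\xi|\leqslant|v_\sigma|$, so by Proposition \ref{prop_Free}(3) the element $\gamma_i$ is conjugate to a power of $v_\sigma$. Then $\xi_i$ is conjugate to $\xi^{\pm1}$. This is impossible, since these cyclically reduced words involve different sets of generators.
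\end{proof}

\begin{prop}\label{prop_Rooted}
Let $(\gamma_i)$ be a $p$-rooted $\sigma$-trajectory and let $(\gamma_i')$ be a $p$-rooted $\sigma'$-trajectory. Then $\sigma=\sigma'$, and the ratio $\cyc{\gamma_i}/\cyc{\gamma_i'}$ does not depend on $i$.
\end{prop}
\begin{proof}
The splitting is exceptional by Lemma \ref{lem_Descent}, and $P_{-\sigma}$ is not root-closed. By Proposition \ref{prop_Free}(1), $\gamma_0$ is conjugate to $\zeta_{-\sigma}^a$, where $l_{-\sigma}$ divides $pa$ but not $a$. Hence the $p$-adic valuations satisfy
\[\ord_p(l_{-\sigma})>\ord_p(a).\]

Suppose that $\sigma'=-\sigma$, so that $P_\sigma$ is not root-closed either. By Lemma \ref{lem_Descent}, some $\gamma_i$ is not conjugate in $P_\sigma$ into $C_\sigma$ and is equal to $\eta^{|a|}$, where $\eta$ is its root and $\cyc\eta=|\zeta_{-\sigma}|$. If $\eta\in P_\sigma$, then parts (3) and (1) of Proposition \ref{prop_Free} give
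\[|\zeta_{-\sigma}|\geqslant|v_\sigma|>|\zeta_\sigma|.\]
If $\eta\notin P_\sigma$, then part (1) shows that $|\zeta_{-\sigma}|=|\zeta_\sigma|$ and that $l_\sigma$ divides $a$. Either way
\[\big(|\zeta_{-\sigma}|,\ \ord_p(l_{-\sigma})\big)>\big(|\zeta_\sigma|,\ \ord_p(l_\sigma)\big)\]
in the lexicographic order. The same reasoning applied to $(\gamma_i')$ gives the opposite inequality. Therefore $\sigma'=\sigma$.

Now $\gamma_0'$ is conjugate to $\zeta_{-\sigma}^{a'}$ for some $a'\neq0$. By Proposition \ref{prop_Unique}, $\gamma_i^{a'}$ is conjugate to $(\gamma_i')^a$ for all $i$, and so $|a'|\cyc{\gamma_i}=|a|\cyc{\gamma_i'}$.
\end{proof}

\subsection{Trajectories from subgroups}

The second half of the next proof is the description of paths in $T$ with non-cyclic stabiliser given in \cite[Section 3]{OAI26} and \cite[Lemma 5.1]{KM26}; we include the short argument.

\begin{lem}\label{lem_Axis}
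Let $F\leqslant K$ be finitely generated and non-cyclic, and let $s\in G\smallsetminus K$ satisfy $sFs^{-1}\leqslant F$. Number the edges of the axis of $s$ in $T$ consecutively as $e_i$, for $i\in\Z$, so that $s^{-1}e_i=e_{i+k}$ with $k>0$. Then:
\begin{enumerate}[(1)]
\item $F$ fixes $e_i$ for all sufficiently large $i$;
\item there are a sign $\sigma$ and elements $g_i\in G$ with $e_i=g_i\varepsilon$ and $e_{i+1}=g_it^\sigma\varepsilon$ for all $i$;
\item if $f\neq1$ fixes $e_i$ for all $i\geqslant0$, then the elements $\gamma_i=g_i^{-1}fg_i$ form a $\sigma$-trajectory.
\end{enumerate}
In particular the splitting is exceptional.
\end{lem}
\begin{proof}
Give the vertex $gG_0$ the height $\phi(g)$. Then $s$ changes all heights by $\phi(s)\neq0$, so it does have an axis. Being finitely generated, $F$ acts cocompactly on some subtree $T_F$, and height is bounded on $T_F$. For $j\geqslant0$ we have $F\leqslant s^{-j}Fs^j$, so $F$ also preserves $s^{-j}T_F$. For large $j$ these two subtrees are disjoint, and then $F$ fixes the vertex $q$ of $T_F$ nearest to $s^{-j}T_F$. It therefore fixes $s^{-j}q$ for every $j\geqslant0$, and the convex hull of these vertices contains $e_i$ for all large $i$. This proves (1).

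Translating by powers of $s$, we see that any two consecutive edges of the axis have non-cyclic common stabiliser. The edges at the vertex $G_0$ are $g\varepsilon$ and $gt\varepsilon$ for $g\in G_0$, with stabilisers $gAg^{-1}$ and $gBg^{-1}$. By Theorem \ref{thm_Collins}(2), if such an edge is different from $\varepsilon$ and its stabiliser meets $A$ non-cyclically, then it is $\alpha t\varepsilon$ for some $\alpha\in A$. In the same way, at the vertex $t^{-1}G_0$ it must be $\alpha t^{-1}\varepsilon$. Thus height is monotone along the axis, and (2) holds with $\sigma$ recording whether it increases or decreases.

For (3), note that $\gamma_i$ fixes $\varepsilon$ and $t^\sigma\varepsilon$, and that $g_{i+1}\in g_it^\sigma A$. By (1), after shifting the numbering, (3) applies to any non-trivial element of $F$. The last assertion follows from Lemma \ref{lem_Descent}.
\end{proof}

\section{Mapping tori and knots}\label{sec_Proofs}

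\begin{prop}\label{prop_Growth}
Let $\psi$ be a $p$-root endomorphism with $b_1(H_\psi)=1$. Suppose that $H_\psi$ is a subgroup of a group $G$ with a Magnus splitting, and is not contained in $K$. Then there are a $p$-rooted trajectory $(\gamma_i)$ and an integer $k>0$ such that
\[\limsup_{j\to\infty}\cyc{\gamma_{jkd}}^{1/j}=\lambda(\psi)^d\qquad\text{for all }d\geqslant1.\]
\end{prop}
\begin{proof}
Since $b_1(H_\psi)=1$, we have $F\leqslant K$ and $s\notin K$, so Lemma \ref{lem_Axis} applies. If $F$ fixed every $e_i$, then the strictly ascending chain of groups $s^{-j}Fs^j$ would lie in the free group $g_0Ag_0^{-1}$, contrary to Theorem \ref{thm_Takahasi}. So we can number the edges in such a way that $F$ fixes $e_i$ exactly when $i\geqslant0$.

The group $\psi(F)=sFs^{-1}$ fixes $e_{-1}$, while $F=\gen{\psi(F),z}$ does not. Hence $z^p$ fixes $e_{-1}$ and $z$ does not. Put $\gamma_i=g_i^{-1}zg_i$ and $g=g_{-1}t^\sigma$. Then $g\varepsilon=e_0$ and $gt^{-\sigma}\varepsilon=e_{-1}$. So $\gamma=g^{-1}zg$ is conjugate in $A$ to $\gamma_0$, with $\gamma\notin P_{-\sigma}$ and $\gamma^p\in P_{-\sigma}$. Thus $(\gamma_i)$ is $p$-rooted.

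Since $e_{jk}=s^{-j}e_0$, we have $g_{jk}\in s^{-j}g_0A$, and $\gamma_{jk}$ is conjugate in $A$ to $g_0^{-1}\psi^j(z)g_0$. As $g_0^{-1}Fg_0$ is a finitely generated subgroup of $A$, the lengths $\cyc{\gamma_{jk}}$ and $\cyc{\psi^j(z)}$ agree up to bounded factors. Finally, $\psi$ increases cyclically reduced length by at most a bounded factor, so $\limsup_j\cyc{\psi^{jd}(z)}^{1/j}=\lambda(\psi)^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_B}]
Both mapping tori are admissible. By Lemma \ref{lem_Hierarchy} we may assume that they lie in a group $G$ with a Magnus splitting, and that one of them, say $H_\psi$, is not elliptic. By Corollary \ref{cor_Elliptic} it is not contained in $K$. Proposition \ref{prop_Growth} provides a $p$-rooted trajectory $(\gamma_i)$ and an integer $k$. In particular the splitting is exceptional, by Lemma \ref{lem_Descent}.

Proposition \ref{prop_NoAdmissible} now shows that $H_{\psi'}$ is not contained in $K$ either. So it too provides a $p$-rooted trajectory $(\gamma_i')$ and an integer $k'$. By Proposition \ref{prop_Rooted},
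\[\lambda(\psi)^{k'}=\limsup_{j\to\infty}\cyc{\gamma_{jkk'}}^{1/j}=\limsup_{j\to\infty}\cyc{\gamma'_{jkk'}}^{1/j}=\lambda(\psi')^k.\qedhere\]
\end{proof}

We turn to the examples. Let $F=F(x,y)$, and for $m\geqslant2$ define
\[\psi_m(x)=y,\qquad\psi_m(y)=xy^mx.\]
Setting $a=x$ and eliminating $y=sas^{-1}$ identifies the mapping torus of $\psi_m$ with $H_m$.

\begin{lem}\label{lem_Examples}
The map $\psi_m$ is a $2$-root endomorphism with stretch factor
\[\lambda_m=\tfrac12\big(m+\sqrt{m^2+8}\big),\]
and no positive power of $\lambda_m$ is rational. The group $H_m$ is torsion-free, hyperbolic and admissible, and $b_1(H_m)=1$.
\end{lem}
\begin{proof}
Write $\psi=\psi_m$. It is an immersion, hence injective, and so $H_m$ is torsion-free. The action of $\psi$ on $H_1(F)$, and its action on the numbers of letters $x^{\pm1}$ and $y^{\pm1}$ in a cyclically reduced word, are both given by the matrix
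\[\begin{pmatrix}0&2\\1&m\end{pmatrix}.\]
The determinant is $-2$, so $\psi$ is not surjective. For $z=xy^m$ we have $z^2=\psi(yx^m)$ and $F=\gen{\psi(x),z}$, so $\psi$ is a $2$-root endomorphism.

The eigenvalues are $\lambda_m$ and $-2/\lambda_m$. They are irrational, because $m^2+8$ is not a square for $m\geqslant2$; in particular $b_1(H_m)=1$. They are Galois conjugates with different absolute values, so no positive power of $\lambda_m$ is rational. By the Perron--Frobenius theorem, $\cyc{\psi^j(f)}/\lambda_m^j$ has a positive limit for each $f\neq1$. This determines the stretch factor, and it also gives the following.
\begin{itemize}
\item[$(\dagger)$] If $f\neq1$ and $d\geqslant1$, then $\psi^d(f)^b$ is not conjugate to $f^{b'}$ for any non-zero $b,b'$.
\end{itemize}
Indeed, otherwise $\lambda_m^d=|b'/b|$. By Theorem \ref{thm_Kapovich}, $H_m$ is hyperbolic.

Finally, let $H_m$ act on a tree with cyclic edge stabilisers. If $F$ fixes a vertex $q$, then the non-cyclic group $\psi(F)$ fixes both $q$ and $sq$. So $sq=q$, and $H_m$ fixes $q$.

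Suppose instead that $F$ fixes no vertex. Then it acts cocompactly on its minimal subtree $S$, and $sS\subseteq S$, since $sS$ is the minimal subtree of $\psi(F)$. If some $f\in F\smallsetminus\{1\}$ fixes an edge $e$ of $S$, then $\psi^j(f)$ fixes the edge $s^je$ of $S$. Two of these edges lie in the same $F$-orbit, and as their stabilisers are cyclic this contradicts $(\dagger)$. So $F$ acts on $S$ with trivial edge stabilisers. The vertex stabilisers are then proper free factors of $F$, hence cyclic, and the same argument shows that they are trivial. Thus $F$ acts freely on $S$, and the translation lengths of the elements $\psi^j(x)$ are unbounded. But these elements are all conjugate in $H_m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_A}]
The first assertion is part of Lemma \ref{lem_Examples}. Suppose that a one-relator group contains $H_m$ and $H_n$. It is torsion-free by Theorem \ref{thm_Pride}, so Theorem \ref{thm_B} gives $\lambda_m^{k'}=\lambda_n^k$ with $k,k'>0$. This number is irrational, so $\lambda_m$ and $\lambda_n$ generate the same quadratic field. Taking norms, we get $(-2)^{k'}=(-2)^k$. Hence $k=k'$, so $\lambda_m=\lambda_n$ and $m=n$. Conversely, $H_m*H_m$ embeds in the one-relator group $H_m*\Z$.
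\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_C}]
We first note that a knot group is admissible whenever the JSJ piece containing the boundary of the knot exterior is hyperbolic. Indeed, an action on a tree without a fixed vertex yields a non-empty essential surface, the fundamental group of each component of which fixes an edge \cite[Proposition 2.3.1]{CS83}. If edge stabilisers are cyclic, then the components are spheres, discs or annuli, and such an exterior contains no essential surface of these kinds.

Let $E$ be the figure-eight knot and let $E'$ be its untwisted Whitehead double. Consider the satellite of $E\#E'$ whose pattern is the closure, in the solid torus, of the $3$-braid $\sigma_1\sigma_2^{-1}$, and let $\Pi$ be its group. This braid is pseudo-Anosov, so the complement of the pattern is hyperbolic and $\Pi$ is admissible. The group of $E$ is admissible too.

The group $\Pi$ contains two copies of the group of $E$: a copy $\Pi_1$ coming from the summand $E$, and a copy $\Pi_2$ coming from the companion of $E'$. The braid pattern has winding number $3$ and the Whitehead pattern has winding number $0$. So the abelianisation $\Pi\to\Z$ is non-zero on $\Pi_1$ and zero on $\Pi_2$.

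Suppose that $\Pi$ embeds in a one-relator group. Since $\Pi$ contains $\Z^2$, that group is torsion-free by Theorem \ref{thm_Pride}. By Lemma \ref{lem_Hierarchy} and Corollary \ref{cor_Elliptic}, we may assume that $\Pi$ lies in a group $G$ with a Magnus splitting and is not contained in $K$. Then $\phi|_\Pi$ is a non-zero multiple of the abelianisation. As $E$ is fibred, $\Pi_1=F\rtimes\gen s$ with $F$ free of rank two, and we have $F\leqslant K$ and $s\notin K$. By Lemma \ref{lem_Axis} the splitting is exceptional. But $\Pi_2$ is an admissible subgroup of $K$, contradicting Proposition \ref{prop_NoAdmissible}.
\end{proof}

\end{document}
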